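\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\I}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MaxIMC}{\textsc{MaxIMC}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Short Proofs of the PTAS and of NP-Hardness\\ for Maximum Interval Multicover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Maximum Interval Multicover, one picks at most $K$ intervals from a given family so that as many points as possible are covered at least as often as they demand. Alimi, M\"omke, Popa and Ruderer recently found a polynomial-time approximation scheme (PTAS) for this problem, valid for all nonnegative nondecreasing coverage rewards. We give a short, self-contained proof of their theorem. They cut the line into windows, encode choices inside each window by lattice paths, and then account for the intervals that windows share. We encode the entire solution as one path in a graph of polynomial size and cut this path instead of the line. Every way of reassembling pieces into a full path respects the budget, so the intervals need neither be classified nor be charged to pieces. We also reprove strong NP-completeness for intervals of equal length, by a one-page reduction from Exact Cover.
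\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\I$ be a family of $n$ closed intervals and $P$ a set of $m$ points on a line. The \emph{coverage} $c_S(p)$ of a point $p$ by a selection $S\subseteq\I$ is the number of members of $S$ that contain $p$. Each point has an integer demand $q_p\ge0$, and $S$ \emph{satisfies} it when $c_S(p)\ge q_p$. \emph{Maximum Interval Multicover} (\MaxIMC) is the problem of finding, among the selections of size at most $K$, one that satisfies the most points.

The problem is due to Xu, Ran and Zhang, who obtained the ratio $1/2$ (see the accounts in~\cite{ampr,zhou}). Li, Tu, Zhang and Cao~\cite{li} found a PTAS for minimizing the number of intervals needed to satisfy a given number of points. Alimi, M\"omke, Popa and Ruderer~\cite{ampr} then found a PTAS for \MaxIMC{} itself, and they and, independently, Zhou, Ran, Zhao, Tu and Zhang~\cite{zhou} showed that the problem is NP-hard.

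We give simpler proofs of the last two results.

\subsection{Our results}\label{sec:results}

We work in the full generality of~\cite{ampr}. Every point $p$ comes with a table $f_p:\{0,\dots,K\}\to\mathbb{Q}_{\ge0}$ of nondecreasing \emph{coverage rewards}. The value of a selection is $F(S)=\sum_{p\in P}f_p(c_S(p))$, and $\OPT$ is the largest value subject to $|S|\le K$. Demands are the case $f_p(d)=\one[d\ge q_p]$.

\begin{theorem}[{\cite[Theorem~1]{ampr}}]\label{thm:ptas}
For every $\eps\in(0,1)$, a selection $S$ with $|S|\le K$ and $F(S)\ge(1-\eps)\OPT$ can be found deterministically with $(n+m+1)^{O(1/\eps)}$ operations on numbers of polynomial bit length.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{ampr}}; see also~\cite{zhou}]\label{thm:hardness}
It is strongly NP-complete to decide whether at most $K$ intervals can satisfy a given number of points. One may require that the intervals are distinct and of one positive length, that the $2n$ endpoints and $m$ points are $2n+m$ different integers, and that every demand obeys $1\le q_p\le\min\{K,c_{\I}(p)\}$.
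\end{theorem}

Our contribution is the proofs. That of \Cref{thm:ptas} assumes only that heaviest paths in acyclic graphs can be computed in polynomial time, and that of \Cref{thm:hardness} only that Exact Cover is NP-complete. One more paragraph yields the general scheme behind the dense subgraph results of~\cite{ampr}, without its monotonicity assumptions (\Cref{thm:general}).

\subsection{Technical overview}\label{sec:overview}

\paragraph*{The earlier scheme.}
The only previous proof of \Cref{thm:ptas} that we know is that of~\cite{ampr}, which takes ten lemmas and two intermediate theorems. Following Nonner~\cite{nonner}, it picks disjoint representatives from an optimal solution and sorts the other intervals into containers and crossing families. Its central idea, which we keep, is to describe a choice from a crossing family by a \emph{merge} of the sorted starts with the sorted ends: an interval is chosen if its start comes first, and two counters keep track of the coverage. Groups of consecutive families, called windows, are solved exactly. A charging argument then shows that the windows, which share long intervals, fit into the budget together.

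\paragraph*{One path for the whole solution.}
The intervals in a merge need not have a common point. Let two heads move along the entire line, the rear one never passing the front one, and select an interval if the rear head reaches its start before the front head reaches its end. Some optimal solution arises in this way. The two head positions and two counters form a node of a graph of polynomial size, and the budget is just the range of the counters. Feasibility is thereby settled before any decomposition is made. What remains is an objective that is not additive along the path: the reward of a point depends on two arcs, one for each head that passes it.

\paragraph*{Cutting the path.}
If the path is cut at a node, the points lost are exactly those between the two heads. We divide the path into \emph{rounds}, in each of which the rear head advances to where the front head began. The losses at the ends of different rounds are disjoint, so cutting after every $L$-th round costs at most a $1/L$ fraction for some offset. A piece of $L$ rounds is optimized exactly by running its rounds side by side. This part of the proof does not mention intervals or the budget. Representatives, forced containers, crossing families, the locality lemma and the charging argument all disappear.

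\paragraph*{Hardness.}
The known reductions start from rectilinear Steiner arborescence~\cite{ampr} and from planar independent set~\cite{zhou}. Both pass through a problem on a grid and need a separate lemma to make the lengths equal. We use equally spaced intervals of one length from the outset, so that coverage is a sliding sum of bits. For each set of an Exact Cover instance, this sum has to follow one of two tracks that are too far apart to switch between. One track copies a row of bits, and the other subtracts the set from it.

\subsection{Related work}\label{sec:related}

The exchange argument of \Cref{lem:exchange} is from~\cite{nonner,li}, and shifting is due to Baker~\cite{baker} and to Hochbaum and Maass~\cite{hm}. Our rounds end essentially at Nonner's cut points; for lattice paths, the same construction is known as the bounce path~\cite{haglund}. \Cref{lem:block} plays the role of the window algorithm of~\cite{ampr}, which also advances in several regions at once. We prove it by a standard product construction, as in the pebbling game for disjoint paths~\cite{fhw} or the composition of weighted transducers~\cite{mpr}. Two devices in \Cref{sec:hardness} occur in both~\cite{ampr} and~\cite{zhou}: equal consecutive coverages copy information, and a linear term turns tests of exact coverage into demands. The view of coverage as a sum of consecutive bits is explicit in~\cite{zhou}. For the concave rewards of Thiele voting rules, the problem can be solved exactly in polynomial time~\cite{ms,alsv}.

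The proof of \Cref{thm:ptas} occupies \Cref{sec:prelim,sec:block,sec:ptas}. The extension follows in \Cref{sec:general}, and the proof of \Cref{thm:hardness}, which can be read on its own, in \Cref{sec:hardness}.

\section{Preliminaries and the scan graph}\label{sec:prelim}

This section turns \MaxIMC{} into a path problem.

\paragraph*{Conventions.}
Write $[k]=\{1,\dots,k\}$, and let $\ell(J)$ and $r(J)$ be the start and the end of an interval $J$. Sort the $N=2n+m$ endpoints and points. In a tie, put starts before points and points before ends, and otherwise use any fixed order. Replace each of them by its rank. This preserves all coverages, and now every \emph{position} $x\in[N]$ holds exactly one start, end or point. We may assume $n\ge1$ and $K\le n$. A selection $S$ is \emph{upward closed} if $I\in S$ and $I\subseteq J\in\I$ imply $J\in S$.

\begin{lemma}[exchange~\cite{nonner,li}]\label{lem:exchange}
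There is an upward-closed optimal selection.
\end{lemma}

\begin{proof}
Take an optimal selection of largest total length. If it contained $I$ but not some $J\supsetneq I$, swapping $I$ for $J$ would keep its size, lower no coverage, and increase its total length.
\end{proof}

\paragraph*{Two heads.}
A \emph{rear head} and a \emph{front head} each read the positions from left to right. In the next definition, the rear head has read $1,\dots,i$ and the front head has read $1,\dots,j$.

\begin{definition}[scan graph]\label{def:scan}
The nodes of the directed graph $D$ are the integer tuples $v=(i,j,a,b)$ with $0\le i\le j\le N$ and $0\le a,b\le K$. We denote their coordinates by $i(v),j(v),a(v),b(v)$. The following arcs are present whenever both tuples are nodes, and are said to \emph{read} $x$:
\begin{align*}
\text{\emph{rear arcs}}\quad &(x-1,j,a,b)\to(x,j,a+\delta,b), &
\delta&=\one[\text{some $J\in\I$ has $\ell(J)=x$ and $r(J)>j$}],\\
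\text{\emph{front arcs}}\quad &(i,x-1,a,b)\to(i,x,a,b+\delta), &
\delta&=\one[\text{some $J\in\I$ has $r(J)=x$ and $\ell(J)\le i$}].
\end{align*}
A \emph{scan} is a path from the source $(0,0,0,0)$ to a node with $i=j=N$. It \emph{selects} the intervals $J$ for which the rear head reads $\ell(J)$ before the front head reads $r(J)$.
\end{definition}

The graph has $|D|\le(N+1)^4$ nodes. Along a scan, the two conditions defining $\delta$ both say that $J$ is selected. So if a scan selects $S$, each of its nodes satisfies
\begin{equation}\label{eq:counters}
a=|\{J\in S:\ell(J)\le i\}|,\qquad b=|\{J\in S:r(J)\le j\}|.
\end{equation}

\paragraph*{Rewards.}
A front arc $e$ and a rear arc $e'$ are \emph{partners} if they read the same position $x$. If $e$ leaves the node $v$ and $e'$ leaves the node $v'$, put $d=a(v')-b(v)$ and define
\[
w(e,e')=\begin{cases}f_x(d)&\text{if $x\in P$ and $d\ge0$,}\\ 0&\text{otherwise.}\end{cases}
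\]
The \emph{reward} $w(Q)$ of any path $Q$ in $D$ is the sum of $w(e,e')$ over the pairs of partners that both lie on $Q$.

\begin{lemma}[selections as scans]\label{lem:scan}
Every scan $Q$ selects a set $S$ with $|S|\le K$ and $F(S)=w(Q)$. Every upward-closed set $O$ with $|O|\le K$ is selected by some scan.
\end{lemma}

\begin{proof}
Applying~\eqref{eq:counters} to the last node of $Q$ gives $|S|\le K$. For each position $x$, the scan contains exactly one pair of partners reading $x$. By~\eqref{eq:counters}, this pair has
\begin{equation}\label{eq:depth}
d=|\{J\in S:\ell(J)<x\}|-|\{J\in S:r(J)<x\}|,
\end{equation}
which is $c_S(x)$ if $x$ is a point. Hence $w(Q)=F(S)$.

Given $O$, call the front head \emph{blocked} if $j=N$, or if some $I\in O$ has $r(I)=j+1$ and $\ell(I)>i$. Start at $i=j=0$ and repeat the following while $i<N$: advance the rear head if the front head is blocked, and the front head otherwise. When the rear head is about to advance, either $i<N=j$ or $i<\ell(I)\le j$, so $i\le j$ is maintained.

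By the rule, every member of $O$ is selected. Conversely, let $J$ be selected, and consider the moment at which the rear head is about to read $\ell(J)=i+1$. Then $j<r(J)\le N$, so the front head is blocked by some $I\in O$. From $\ell(I)\ge i+1=\ell(J)$ and $r(I)=j+1\le r(J)$ we get $I\subseteq J$, and thus $J\in O$. The moves therefore select exactly $O$. The counters updated along them are given by~\eqref{eq:counters} with $S=O$, so they never exceed $K$, and the moves form a scan.
\end{proof}

By \Cref{lem:exchange,lem:scan}, the largest reward of a scan is $\OPT$. The next two sections use only three properties of $D$: every node has $0\le i\le j\le N$, every arc advances exactly one head by one position, and pairs of partners have nonnegative rewards.

\section{Exact optimization in a block}\label{sec:block}

\begin{definition}[block]\label{def:block}
A \emph{chain} is a sequence of nodes $v_0,\dots,v_k$ with $j(v_{t-1})=i(v_t)$ for all $t\in[k]$. A \emph{block} for this chain is a concatenation $Q_1\cdots Q_k$, where $Q_t$ is a path in $D$ from $v_{t-1}$ to $v_t$. The paths $Q_t$ are its \emph{rounds}.
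\end{definition}

The positions read by the front head in one round are those read by the rear head in the next (\Cref{fig:rounds}). This lets us traverse all rounds at once, in such a way that partners are traversed together.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.95cm,y=0.6cm,font=\small]
  \foreach \x in {0,3,6,9,12}{\draw[gray,dotted] (\x,-0.4)--(\x,-3.5);}
  \node at (0,0) {$i(v_0)$};
  \node at (3,0) {$j(v_0)=i(v_1)$};
  \node at (6,0) {$j(v_1)=i(v_2)$};
  \node at (9,0) {$j(v_2)=i(v_3)$};
  \node at (12,0) {$j(v_3)$};
  \foreach \k in {1,2,3}{
    \node at (-0.8,-\k) {$Q_{\k}$};
    \draw[->,thick,dashed] ({3*\k-2.9},-\k)--({3*\k-0.1},-\k);
    \draw[->,thick] ({3*\k+0.1},-\k)--({3*\k+2.9},-\k);}
\end{tikzpicture}
\caption{The positions read by the rear head (dashed) and the front head (solid) in a block of three rounds. The block earns the rewards of the two middle regions, which both heads read.}
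\label{fig:rounds}
\end{figure}

\begin{lemma}[best block]\label{lem:block}
Given a chain $v_0,\dots,v_k$ with $k\ge1$, we can find a block of largest reward for it, or determine that it has no block, with $|D|^{O(k)}$ operations.
\end{lemma}

\begin{proof}
A \emph{configuration} is a chain $u_1,\dots,u_k$; we think of pebble $t$ as lying on $u_t$. There are three kinds of moves:
\begin{enumerate}[(i)]
\item pebble $1$ follows a rear arc, with gain $0$;
\item pebble $k$ follows a front arc, with gain $0$;
\item for some $t<k$, pebble $t$ follows a front arc $e$ and pebble $t+1$ a rear arc $e'$, with gain $w(e,e')$.
\end{enumerate}
The arcs in~(iii) are partners because $j(u_t)=i(u_{t+1})$, and every move leads to a configuration. As heads only advance, the moves form an acyclic graph on at most $|D|^k$ configurations. We compute a sequence of moves of largest gain from $(v_0,\dots,v_{k-1})$ to $(v_1,\dots,v_k)$, if there is one. It suffices to show that every such sequence traces a block whose reward equals its gain, and that every block is traced by such a sequence.

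In a sequence of this kind, pebble $t$ traces a path $Q_t$ from $v_{t-1}$ to $v_t$, so $Q=Q_1\cdots Q_k$ is a block. The rear arcs of $Q_1$ read positions at most $i(v_1)=j(v_0)$, so they have no partner on $Q$. Every other rear arc of $Q$ is used in a move~(iii), together with its only partner on $Q$. Hence the gain is $w(Q)$.

Conversely, fix a block $Q_1\cdots Q_k$ and a configuration in which each pebble $t$ lies on $Q_t$. Call pebble $t$ \emph{unfinished} if $u_t\ne v_t$, and say that it then \emph{wants} the next arc of $Q_t$. We show that, as long as some pebble is unfinished, there is a move that uses only wanted arcs. Note that
\begin{itemize}
\item if pebble $t<k$ wants a front arc, then $i(u_{t+1})=j(u_t)<j(v_t)=i(v_{t+1})$, so pebble $t+1$ is unfinished;
\item if pebble $t>1$ wants a rear arc, then $j(u_{t-1})=i(u_t)<i(v_t)=j(v_{t-1})$, so pebble $t-1$ is unfinished.
\end{itemize}
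If some pebble wants a front arc, let $t$ be the last one that does. Either $t=k$ and~(ii) applies, or pebble $t+1$ wants a rear arc and~(iii) applies. If no pebble wants a front arc, the first unfinished pebble must be pebble~$1$, and~(i) applies. Repeating this from $(v_0,\dots,v_{k-1})$ traces the whole block.
\end{proof}

\section{From blocks to an approximation scheme}\label{sec:ptas}

\paragraph*{The algorithm.}
Let $L\ge2$ be an integer. Form a graph $H$ on the nodes of $D$ as follows. For every chain $v_0,\dots,v_k$ with $k\le L$ and $v_0\ne v_k$ that has a block, compute a best block by \Cref{lem:block} and add an arc from $v_0$ to $v_k$ whose weight is the reward of this block. The sum $i+j$ increases along every arc, so $H$ is acyclic. Find a heaviest path in $H$ from the source to a node with $i=j=N$, and return the concatenation of the blocks of its arcs.

\begin{lemma}[shifting]\label{lem:shifting}
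Let $Q^*$ be any scan. With $|D|^{O(L)}$ operations, the algorithm returns a scan of reward at least $(1-1/L)\,w(Q^*)$.
\end{lemma}

\begin{proof}
There are at most $L|D|^{L+1}$ chains to consider, which gives the running time. The blocks along a path in $H$ from the source to a node with $i=j=N$ concatenate to a scan. As rewards are nonnegative, its reward is at least the weight of the path. It remains to exhibit such a path of weight at least $(1-1/L)\,w(Q^*)$.

Let $v_0$ be the source. While $v_{t-1}$ is not the last node of $Q^*$, let $v_t$ be the last node of $Q^*$ with $i(v_t)=j(v_{t-1})$. This node exists because $i$ runs through $0,\dots,N$ along $Q^*$. It comes strictly after $v_{t-1}$, because the successor of $v_{t-1}$ on $Q^*$ still has $i\le j(v_{t-1})$. We obtain a chain $v_0,\dots,v_h$ that ends at the last node of $Q^*$.

For $0<t<h$, the two arcs of $Q^*$ that read $x$ lie on different sides of $v_t$ exactly when
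\[
i(v_t)<x\le j(v_t)=i(v_{t+1}).
\]
These ranges are disjoint, so each pair of partners on $Q^*$ is separated by at most one $v_t$. Hence, for some residue $\vartheta$ modulo $L$, the pairs separated by the nodes $v_t$ with $t\equiv\vartheta$ have total reward at most $w(Q^*)/L$. Cut $Q^*$ at these nodes. Each piece is a block of at most $L$ rounds, so $H$ has an arc between its ends whose weight is at least its reward. These arcs form the required path.
\end{proof}

\begin{proof}[Proof of \Cref{thm:ptas}]
Run the algorithm with $L=\lceil1/\eps\rceil$ and output the set $S$ selected by the resulting scan. Some scan has reward $\OPT$ by \Cref{lem:exchange,lem:scan}. So \Cref{lem:scan,lem:shifting} give $|S|\le K$ and $F(S)\ge(1-\eps)\OPT$. The bound on the running time follows from $|D|\le(N+1)^4$, and every gain or weight computed is a sum of at most $LN$ table entries.
\end{proof}

\section{General local rewards and dense subgraphs}\label{sec:general}

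\paragraph*{The reward model.}
The model of~\cite[Section~5]{ampr} has an additional set $V$ of \emph{optional points}, which are ranked like the other points. One chooses $S\subseteq\I$ and $S_V\subseteq V$, either with separate budgets $|S|\le K$ and $|S_V|\le K_V$ or with a joint budget $|S|+|S_V|\le K$. With $c_S(x)=|\{I\in S:\ell(I)<x<r(I)\}|$, the value of this solution is
\[
\sum_{p\in P}f_p\bigl(c_S(p)\bigr)
+\sum_{J\in\I}g_J\bigl(\one[J\in S],c_S(\ell(J))\bigr)
+\sum_{x\in V}\varphi_x\bigl(\one[x\in S_V],c_S(x)\bigr).
\]
Here $f_p$, $g_J$ and $\varphi_x$ are tables of nonnegative rationals for the coverages $0,\dots,n$. Unlike~\cite{ampr}, we do not ask them to be monotone.

\begin{theorem}\label{thm:general}
Let $\OPT^{\uparrow}$ be the largest value of a feasible solution whose set of intervals is upward closed. For every integer $L\ge2$, we can find a feasible solution worth at least $(1-1/L)\OPT^{\uparrow}$ with $(n+m+|V|+1)^{O(L)}$ operations on numbers of polynomial bit length.
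\end{theorem}

\begin{proof}
Build $D$ with $N=2n+m+|V|$ and $a,b\le\min\{K,n\}$, and give its nodes a fifth coordinate $z\in\{0,\dots,|V|\}$, which is $0$ at the source. A rear arc reading an optional point comes in two versions: one selects the point and raises $z$ by one, and the other keeps $z$. All remaining arcs keep $z$. Delete the nodes with $z>K_V$ or, for a joint budget, those with $a+z>K$. Along a scan, $a$ and $z$ rise to $|S|$ and $|S_V|$, so the deletion removes exactly the infeasible scans. For partners reading $x$, define $d$ as before and let $\chi\in\{0,1\}$ be the increase of $a+z$ on the rear arc. Their reward is $f_x(d)$ if $x\in P$, $g_J(\chi,d)$ if $x=\ell(J)$, and $\varphi_x(\chi,d)$ if $x\in V$; it is $0$ if $x$ is an end or $d<0$. By~\eqref{eq:depth}, the reward of a scan is the value of its solution. The head moves in the proof of \Cref{lem:scan} realize every feasible solution with upward-closed $S$. The three properties listed at the end of \Cref{sec:prelim} still hold, so \Cref{lem:shifting} applies.
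\end{proof}

\paragraph*{Dense subgraphs.}
When $\OPT^{\uparrow}$ is the optimum, this gives~\cite[Theorem~6]{ampr}. The schemes of~\cite[Theorem~3]{ampr} for convex bipartite graphs and interval graphs are deduced there from that theorem by choosing the tables and checking the exchange argument. That deduction applies unchanged.

\section{NP-hardness}\label{sec:hardness}

In \emph{Exact Cover}, we are given sets $Z_1,\dots,Z_T$ with union $[u]$, where $u\ge1$, and ask whether some of them partition $[u]$. This problem is NP-complete~\cite{karp}. We first express it by tests on the sliding sums of a bit string, and then express the tests by demands.

\subsection{From exact covers to sliding sums}

Let $W=2u+2$ and $K=(T+1)W$. For bits $y_1,\dots,y_{2K}$, with $y_s=0$ for all other indices, put
\[
\sigma(x)=y_{x-W+1}+\dots+y_x .
\]
The \emph{test} at $x$ is passed if $\sigma(x)\in A_x$. We place $\tau=T(u+1)+2$ tests, at distinct indices in $[K]$:
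\[
A_u=\{u\},\qquad A_K=\{0\},\qquad
A_{tW+e}=\bigl\{\,u+2,\ u-|Z_t\cap[e]|\,\bigr\}\quad(t\in[T],\ 0\le e\le u).
\]
At all other indices, $A_x=\emptyset$.

\begin{lemma}[two tracks]\label{lem:tracks}
If some string passes all $\tau$ tests, there is an exact cover. If there is an exact cover, some string with exactly $K$ ones passes all $\tau$ tests.
\end{lemma}

\begin{proof}
For $0\le t\le T$, let $X_t=\{e\in[u]:y_{tW+e}=1\}$. For $t\in[T]$ and $e\in[u]$ we have
\begin{equation}\label{eq:slide}
\sigma(tW+e)-\sigma(tW+e-1)=\one[e\in X_t]-\one[e\in X_{t-1}].
\end{equation}

Suppose that all tests are passed. Those at $u$ and $K$ give $X_0=[u]$ and $X_T=\emptyset$. Fix $t\in[T]$. The sum $\sigma$ changes by at most one per step, whereas each set $A_{tW+e}$ consists of $u+2$ and a value of at most $u$. So either $\sigma(tW+e)=u+2$ for all $0\le e\le u$, or $\sigma(tW+e)=u-|Z_t\cap[e]|$ for all $0\le e\le u$. Call $t$ \emph{chosen} in the second case. By~\eqref{eq:slide},
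\[
\one[e\in X_{t-1}]-\one[e\in X_t]=\one[\text{$t$ is chosen and $e\in Z_t$}].
\]
Summing over $t$ shows that every $e\in[u]$ lies in $Z_t$ for exactly one chosen $t$.

Conversely, given an exact cover, set the bits $y_{tW+e}$ with $0\le t\le T$ and $e\in[u]$ so that $X_t$ consists of the elements not covered by its members among $Z_1,\dots,Z_t$. Then $\sigma(u)=u$. For $t\in[T]$, the sum $\sigma(tW)$ is $|X_{t-1}|$ plus the $u+2$ bits with indices $(t-1)W+u+1,\dots,tW$, which are still free. Set them so that $\sigma(tW)=u$ if $Z_t$ is in the cover, and $\sigma(tW)=u+2$ otherwise. By~\eqref{eq:slide}, all tests at $tW,\dots,tW+u$ are passed. Set the remaining bits up to index $K$ to zero; as $X_T=\emptyset$, this gives $\sigma(K)=0$. No test involves the last $K$ bits, and we use them to bring the number of ones to exactly $K$.
\end{proof}

\subsection{From sliding sums to demands}

\begin{proof}[Proof of \Cref{thm:hardness}]
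The problem is in NP, since a selection can be evaluated in polynomial time. For hardness, let $\Delta=W+3$ and take the intervals
\[
J_s=[\Delta s,\ \Delta(s+W)-1]\qquad(s\in[2K]).
\]
For every $x\in[2K+W-1]$ and $d\in[W+1]$, place a point at $\Delta x+d$. Its demand is $d-1$ if $d-1\in A_x$, and $d$ otherwise. The budget is $K$.

Identify a selection $S$ with the bits $y_s=\one[J_s\in S]$. The point $\Delta x+d$ lies in $J_s$ exactly when $s\le x\le s+W-1$, so its coverage is $\sigma(x)\le W$. For fixed $x$, the satisfied points are therefore those with $d\le\sigma(x)$ and, if $\sigma(x)\in A_x$, the one with $d=\sigma(x)+1$. Each bit occurs in $W$ of the sums, so the number of satisfied points is
\[
\sum_x\bigl(\sigma(x)+\one[\sigma(x)\in A_x]\bigr)=W|S|+(\text{number of tests passed}).
\]
For $|S|\le K$, this reaches $WK+\tau$ exactly when $|S|=K$ and all tests are passed. By \Cref{lem:tracks}, the target $WK+\tau$ is attainable if and only if there is an exact cover.

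The intervals are distinct and have length $\Delta W-1$. Modulo $\Delta$, starts have residue $0$, points have residues $1,\dots,W+1$, and ends have residue $W+2$, so all coordinates are different integers. Delete the points with $q_p>c_{\I}(p)$, which are never satisfied. Delete also the points of demand $0$, which are always satisfied, and lower the target by their number. Now $1\le q_p\le c_{\I}(p)\le W\le K$ for every point $p$. The size of the instance and all its numbers are polynomial in $u+T$, so the hardness is strong.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have not optimized the constant in the exponent of \Cref{thm:ptas}, and our crude count gives a larger one than~\cite{ampr}. Monotonicity of the rewards enters only through \Cref{lem:exchange}. This is also the step that fails when intervals have costs. That variant and the existence of an efficient PTAS, both raised in~\cite{ampr}, are not resolved here.

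\end{document}
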